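\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SD}{\mathfrak{S}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPbar}{\overline{\mathbb{C}P^2}}

\begin{document}

\title{On 4-manifolds with simple wrinkled fibrations of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
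\keywords{4-manifolds, simple wrinkled fibration, broken Lefschetz fibration, surface diagram, spin structure, rotation number}

\begin{abstract}
We carry Behrens' classification of 4-manifolds with simple wrinkled fibrations from genus one to genus two, by determining the homeomorphism types of all simply connected total spaces. The same list results for simplified broken Lefschetz fibrations of genus two. The main step is the inequality $3|\sigma|\leq 2\chi$ for spin total spaces. For simple wrinkled fibrations it holds with any fundamental group, and we classify the cases of equality up to diffeomorphism. In particular, neither $K3\#K3$ nor any exotic $K3$ surface has a simple wrinkled fibration of genus two. A construction in higher genus then yields the minimal genus in every simply connected homeomorphism class allowed by the $11/8$-conjecture, except for sums of three or more $K3$ surfaces, where it is three or four.
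\end{abstract}
\maketitle

\section{Introduction}

Every closed, oriented 4-manifold can be mapped onto the 2-sphere with very mild singularities. One may ask for a broken Lefschetz fibration in the sense of Auroux, Donaldson and Katzarkov \cite{ADK,Baykur1,Lekili}. Williams \cite{Williams} showed that one may also ask for a map with connected fibers whose critical locus is a single circle of indefinite folds and cusps with embedded image. Following Behrens \cite{Behrens}, we call such maps \emph{simple wrinkled fibrations}. Their complexity is measured by their \emph{genus}, the largest genus of a regular fiber.

The total spaces are known in genus one. By \cite[Theorem~1.1]{Behrens} they are the manifolds $k(S^2\times S^2)$ and $m\CP\#n\CPbar$ with $k,m,n\geq1$. For the larger class of \emph{simplified broken Lefschetz fibrations} of genus one, the classification was begun in \cite{BK,Hayano1} and completed by Hayano \cite{Hayano2}. All manifolds on Hayano's list carry simple wrinkled fibrations of genus two \cite{Baykur3}, and genus two is proposed as the next case in \cite[Section~7]{Behrens}. The closest work on it that we know of consists of Baykur's bounds on the minimal genus \cite{Baykur3} and the signature formula of Hayano and Sato \cite{HS}, who use it to identify examples up to homeomorphism. A smooth classification of simplified broken Lefschetz fibrations of genus two is considered out of reach in \cite{BS1}.

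We settle the simply connected case of genus two up to homeomorphism, for both kinds of fibrations, and we obtain a smooth classification in an extremal case.

\smallskip
Section~\ref{S:prelim} collects background on fibrations and braids. In Section~\ref{S:signature} we study spin fibrations of genus two. If the induced spin structure on the fiber is even, then the signature vanishes. If it is odd, then the signature is given by a rotation number, which satisfies an inequality of Milnor--Wood type. In Section~\ref{S:genus2} we deduce the classification. Here $E(n)$ denotes the simply connected minimal elliptic surface without multiple fibers that has Euler characteristic $\chi=12n$ and signature $\sigma=-8n$.

\begin{theorem}\label{T:main}
For a smooth, closed, oriented, simply connected 4-manifold $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is homeomorphic to the total space of a simple wrinkled fibration of genus two.
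\item[(b)] $X$ is homeomorphic to the total space of a simplified broken Lefschetz fibration of genus two, possibly achiral.
\item[(c)] $X$ is not spin, or $3|\sigma(X)|\leq2\chi(X)$.
\item[(d)] For some $k,m,n\geq0$ and $r\geq1$, $X$ is homeomorphic to
\[
m\CP\#n\CPbar,\qquad k(S^2\times S^2)\qquad\text{or}\qquad \pm E(2r)\#k(S^2\times S^2).
\]
\end{enumerate}
\end{theorem}

The second result of that section needs no assumption on the fundamental group.

\begin{theorem}\label{T:rigidity}
Let $X\to S^2$ be a simple wrinkled fibration of genus two. Suppose that $X$, or just the complement of a regular torus fiber, is spin. Then
\[
3|\sigma(X)|\leq2\chi(X).
\]
Equality holds if and only if $X$ is diffeomorphic to a torus bundle over $S^2$ or to $\pm E(n)$ for some $n\geq1$.
\end{theorem}

Thus exactly one of the infinitely many smooth manifolds homeomorphic to $E(2r)$ has a simple wrinkled fibration of genus two. This applies in particular to $K3=E(2)$.

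Section~\ref{S:higher} deals with the manifolds that Theorem~\ref{T:main} excludes. The connected sum construction of \cite{Baykur3} bounds the genus of a sum additively. For sums of $K3$ surfaces we find a bound that does not depend on the number of summands.

\begin{theorem}\label{T:higher}
The manifolds $rK3\#k(S^2\times S^2)$ with $r,k\geq1$, as well as $K3\#K3$, admit simple wrinkled fibrations of genus three. For $r\geq3$ the manifold $rK3$ admits one of genus four.
\end{theorem}

\begin{corollary}\label{T:table}
Let $X$ be a smooth, closed, simply connected 4-manifold. If $X$ is spin, assume that $b_2(X)\geq\frac{11}{8}|\sigma(X)|$. The least genus of a simple wrinkled fibration on a manifold homeomorphic to $X$ is given by the following table, in which $m,n,r\geq1$.
\begin{center}
\begin{tabular}{l|c}
homeomorphism type & least genus\\ \hline
$m\CP\#n\CPbar$;\quad $k(S^2\times S^2)$ with $k\geq1$\rule{0pt}{2.7ex} & $1$\\
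$S^4$;\quad $\pm m\CP$;\quad $\pm rK3\#k(S^2\times S^2)$ with $k\geq r-1$ & $2$\\
$\pm2K3$;\quad $\pm rK3\#k(S^2\times S^2)$ with $1\leq k\leq r-2$ & $3$\\
$\pm rK3$ with $r\geq3$ & $3$ or $4$
\end{tabular}
\end{center}
\end{corollary}

The $11/8$-conjecture predicts that the assumption always holds. Section~\ref{S:conclusion} lists the questions that remain open.

\subsection*{Conventions}
Manifolds are smooth and oriented, and homeomorphisms and diffeomorphisms preserve orientations. We write $-X$ for $X$ with the opposite orientation and $kX$ for the connected sum of $k$ copies of $X$, with $0X=S^4$. The base of a fibration is $S^2$ unless another one is named. An open tubular neighborhood is denoted by $\nu$, a mapping class group by $\M$, and the right-handed Dehn twist about $\g$ by $\tau_\g$. Maps are composed from right to left. Two simple closed curves are \emph{dual} if their geometric intersection number is one.

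\section{Preliminaries}\label{S:prelim}

\subsection{Broken fibrations}\label{S:fibrations}
A \emph{broken fibration} is a surjective map from a 4-manifold to a surface whose singularities are indefinite folds, indefinite cusps and Lefschetz points. Ours will be injective on their critical loci. The critical image then consists of Lefschetz values and disjoint cusped circles, and the circles cut the base into \emph{regions}. When a fold arc is crossed from its \emph{higher} to its \emph{lower side}, the fiber $\Sigma$ is replaced by the result $\Sigma_\g$ of surgery on the vanishing cycle $\g$. Cusps point into the lower side.

A \emph{simple wrinkled fibration} is a broken fibration with connected fibers, no Lefschetz points, exactly one circle and at least one cusp. We recall its structure from \cite[Sections~3 and~4]{Behrens}. The vanishing cycles of the $c$ fold arcs form a \emph{surface diagram} $\SD=(\Sigma;\g_1,\dots,\g_c)$ on a fiber of the higher genus $g$. This means that $\g_i$ and $\g_{i+1}$ are dual for all $i\in\Z/c$. In particular $c\geq2$. For any surface diagram, let $Z_\SD$ be obtained from $\Sigma\times D^2$ by attaching fiber framed 2-handles along the curves $\g_i\times\{\theta_i\}$, where the $\theta_i\in S^1$ are in cyclic order. Then $\del Z_\SD$ fibers over $S^1$, and the fiber over $\theta_i$ is $\Sigma_{\g_i}$. The total space of the simple wrinkled fibration is
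\[
X=Z_\SD\cup(\Sigma_{g-1}\times D^2),
\]
where the gluing preserves fibers and $\Sigma_h$ is the closed surface of genus $h$.

A \emph{simplified broken Lefschetz fibration} is a broken fibration with connected fibers, no cusps and at most one circle, such that all Lefschetz values lie on the higher side. We allow it to be achiral, that is, to have Lefschetz points of both signs. If the circle is present, then by \cite{Baykur2}
\[
X=L\cup(\text{round 2-handle})\cup(\Sigma_{g-1}\times D^2).
\]
Here $L$ is a Lefschetz fibration over the disk with fiber $\Sigma$, vanishing cycles $\lambda_1,\dots,\lambda_n$ and signs $\eps_1,\dots,\eps_n$. We write $n_\pm$ for the number of signs equal to $\pm1$. The round handle consists of a fiber framed 2-handle along a non-separating curve $\g\subset\Sigma$ and a 3-handle. The monodromy
\[
\mu=\tau_{\lambda_n}^{\eps_n}\cdots\tau_{\lambda_1}^{\eps_1}
\]
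preserves $\g$ and induces the trivial mapping class on $\Sigma_\g$. For $g=2$ we have
\begin{equation}\label{E:euler}
\chi(X)=n-2.
\end{equation}

We shall use the following homotopies of broken fibrations \cite{Baykur1,Baykur2,Lekili,Williams}. An account is given in \cite[Section~3]{BS2}.
\begin{enumerate}
\item[(M1)] A cusp can be \emph{unsunk}, that is, traded for a Lefschetz point on the higher side. Conversely, a Lefschetz value on the higher side can be \emph{sunk} into a fold along an arc if the two vanishing cycles are dual along that arc.
\item[(M2)] A Lefschetz value can be \emph{pushed} from the lower to the higher side of a fold. It can be \emph{pulled} the other way if the two vanishing cycles are disjoint.
\item[(M3)] A Lefschetz value can be \emph{wrinkled} into a small circle with three cusps, whose inside is its higher side.
\item[(M4)] Two cusps pointing into a region with connected fibers can be \emph{merged} along an embedded arc of regular values. The two cusps disappear, and the higher sides are joined by a band along the arc.
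\item[(M5)] Suppose that a circle without cusps has connected fibers of genus $h$ on its higher side and bounds a disk of regular values on its lower side. A \emph{flip-and-slip} replaces it by a circle with four cusps which bounds, on its higher side, a disk of regular values with connected fibers of genus $h+1$.
\end{enumerate}
Unsinking all cusps of a simple wrinkled fibration gives a simplified broken Lefschetz fibration of the same genus. By \cite[Sections~4.1 and~4.3]{Behrens} it has $\lambda_i=\tau_{\g_i}(\g_{i+1})$ and
\begin{equation}\label{E:unsink}
n_+=c,\qquad n_-=0,\qquad \g=\g_1,\qquad \tau_{\lambda_i}(\g_i)=\g_{i+1}.
\end{equation}

Finally, let $Y\to S^2$ be a possibly achiral Lefschetz fibration of genus $g\in\{1,2\}$ with non-separating vanishing cycles. The signature is the sum of the local signatures of Matsumoto and Endo \cite{Matsumoto,Endo}, and these change sign with the orientation. Hence
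\begin{equation}\label{E:Matsumoto}
\sigma(Y)=-\frac{g+1}{2g+1}\,(n_+-n_-).
\end{equation}

\subsection{Curves and spin structures in genus two}\label{S:curves}
From now on $\Sigma$ has genus two. We view it as the double cover of $S^2$ branched over a set $P$ of six marked points, with covering involution $\iota$. An \emph{arc} in $(S^2,P)$ is an embedded path that joins two distinct marked points and avoids the others. The following facts are standard \cite{BH,primer}. Taking preimages gives a bijection between isotopy classes of arcs and isotopy classes of non-separating curves. Two curves are dual if and only if their arcs can be chosen to meet in exactly one point, a common endpoint. The involution $\iota$ is central, $\M(\Sigma)/\langle\iota\rangle=\M(S^2,P)$, and the half twist along an arc lifts to the Dehn twist about the corresponding curve.

A spin structure on $\Sigma$ determines a quadratic refinement $q\colon H_1(\Sigma;\Z/2)\to\Z/2$ of the intersection form. The induced spin structure on $\Sigma\times D^2$ extends over a 2-handle attached along a curve $\delta$ in a fiber, with framing $k$ relative to the fiber, if and only if $q(\delta)\equiv k$ modulo~$2$ (see \cite{Stipsicz,Hayano3}).

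We also need the classical description of these forms \cite{Mumford}. The group $H_1(\Sigma;\Z/2)$ consists of the subsets $A\subset P$ of even size, modulo complements. The intersection form is $|A\cap A'|$ modulo~$2$, and the class of a non-separating curve is the set of endpoints of its arc. The sixteen quadratic refinements are
\[
q_Q(A)=\tfrac12|A|+|A\cap Q| \pmod 2,
\]
where $Q\subset P$ has odd size and is also taken modulo complements. We may assume that $|Q|=1$ (the \emph{odd} case) or $|Q|=3$ (the \emph{even} case). Note that $q_Q$ vanishes on a non-separating curve if and only if exactly one endpoint of its arc lies in $Q$.

\subsection{Braids and rays}\label{S:rays}
For a disk $D\subset S^2$ with no marked points on its boundary, let $B(D)$ be the braid group $\M(D,P\cap D)$. The exponent sum $e\colon B(D)\to\Z$ is the homomorphism that sends every right-handed half twist to $1$.

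Fix $p\in P$, and call an arc with endpoint $p$ a \emph{ray}. Choose a complete hyperbolic metric of finite area on $S^2\setminus P$, and let $D_p\subset S^2$ be the complement of a small open horodisk around $p$. Identify the universal cover with the upper half plane so that one lift of the horodisk is centered at $\infty$ and has stabilizer generated by $z\mapsto z+1$. Geodesic rays lift to vertical lines, and we let $\RR\subset\R$ be the set of their feet. Then $\RR/\Z$ is the set of isotopy classes of rays. Its cyclic order is the order in which the geodesic rays cross $\del D_p$.

A braid in $B(D_p)$, extended by the identity, has a unique lift that is the identity on the horodisk at $\infty$. Its boundary values define the Nielsen--Thurston action of $B(D_p)$ on $\R$. This is an action by increasing homeomorphisms that commute with $x\mapsto x+1$, and it covers the usual action on rays. All right-handed twists move all points of $\RR$ weakly in one and the same direction \cite{SW,HKM}. Reflecting the coordinate if necessary, we may assume that this is the positive direction. The full twist $\Delta^2$ about $\del D_p$ then acts by $x\mapsto x+1$. Since $D_p$ contains five marked points, $e(\Delta^2)=20$.

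\begin{lemma}\label{T:step}
If $h\in B(D_p)$ is a right-handed half twist, then $x\leq h(x)<x+1$ for all $x\in\RR$.
\end{lemma}
\begin{proof}
The first inequality was just recalled. Some ray avoids the support of $h$, and $h$ fixes all points of $\RR$ above that ray. Choose such a point $y$ with $y\leq x<y+1$. Then $h(x)<h(y+1)=y+1\leq x+1$.
\end{proof}

\section{The signature of spin fibrations}\label{S:signature}

In this section $X\to S^2$ is a simplified broken Lefschetz fibration of genus two, with the notation of Section~\ref{S:fibrations}. Until Corollary~\ref{T:SBLF} we assume that the circle of folds is present.

\subsection{A signature formula}
Suppose that all $\lambda_i$ are non-separating. Let $h_i$ be the half twist along the arc of $\lambda_i$, and let $a$ be the arc of $\g$. The image
\[
\bar\mu=h_n^{\eps_n}\cdots h_1^{\eps_1}\in\M(S^2,P)
\]
of $\mu$ preserves $a$. The complement of a neighborhood of $a$ is a disk $D_a$ with four marked points, and its preimage is the two-holed torus $\Sigma\setminus\nu\g$.

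For $n_-=0$ the next lemma is a case of the formula of Hayano and Sato \cite{HS}. We give a direct proof that includes achiral fibrations.

\begin{lemma}\label{T:formula}
If $\bar\mu$ is represented by a braid $\beta\in B(D_a)$, then
\[
\sigma(X)=-\tfrac35(n_+-n_-)-\tfrac1{15}e(\beta).
\]
\end{lemma}
\begin{proof}
Write $\beta$ as a word in half twists in $D_a$ and lift it to a word $V$ in Dehn twists. The curves in $V$ lie in $\Sigma\setminus\nu\g$ and are non-separating both in $\Sigma$ and in $\Sigma_\g$. The word $V$ represents $\mu$ or $\iota\mu$.

We may assume that it represents $\mu$. Indeed, pull the fibration back by the double cover of the base branched at one regular value in each region. This replaces the word for $\mu$ by its square, and $\mu^2$ is represented by $V^2$. The new total space is a double cover of $X$ branched along two surfaces of self-intersection zero, so its signature is $2\sigma(X)$ by \cite{Hirzebruch}. Thus every term of the formula is doubled.

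Let $L'$ be the Lefschetz fibration over the disk with fiber $\Sigma$ defined by $V$. It has the same boundary fibration as $L$. Applying \eqref{E:Matsumoto} to $L\cup-L'$ and using Novikov additivity gives
\[
\sigma(L)-\sigma(L')=-\tfrac35\big(n_+-n_--e(\beta)\big).
\]
Let $X'$ be obtained from $X$ by replacing $L$ with $L'$. Since $\frac35-\frac23=-\frac1{15}$, it remains to show that $\sigma(X')=-\frac23e(\beta)$.

Neither $T^2\times D^2$ nor a 3-handle contributes to the signature. So $\sigma(X')$ is the signature of $L'$ with a fiber framed 2-handle attached along $\g$, and we may complete this 2-handle to a round handle in any way we like. Now $L'$ contains the trivial subbundle $\nu\g\times D^2$. Attach the round handle along $\nu\g\times S^1$. Together with the subbundle it forms
\[
I\times(S^1\times D^2\cup D^2\times S^1)=I\times S^3.
\]
Cutting along this 3-sphere and capping off with two balls does not change the signature. The result is the genus one Lefschetz fibration over the disk defined by $V$ on $\Sigma_\g$. Its monodromy is trivial, so its signature is $-\frac23e(\beta)$ by \eqref{E:Matsumoto}.
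\end{proof}

For the rest of the section we assume that the complement of a regular torus fiber in $X$ is spin. A spin structure restricts to a form $q=q_Q$ on $\Sigma$ with $q(\g)=0$ and $q(\lambda_i)=1$. In particular, the $\lambda_i$ are non-separating. Exactly one endpoint of $a$ lies in $Q$, while the arc of each $\lambda_i$ has both or neither of its endpoints in $Q$.

\subsection{Even spin structures}

\begin{proposition}\label{T:even}
If $|Q|=3$, then $\sigma(X)=0$.
\end{proposition}
\begin{proof}
Color the points of $Q$ red and the other marked points blue. Each $h_i$ preserves the colors. Hence $\bar\mu$ fixes both endpoints of $a$ and can be isotoped to be the identity near $a$. It is therefore represented by a color preserving braid $\beta\in B(D_a)$.

Consider color preserving braids with $m$ strands of each color. Let $e'$ be the signed number of crossings between strands of equal color minus the signed number of crossings between strands of different colors. This is a homomorphism, and it takes the value $1$ on a half twist that exchanges two points of equal color. In terms of the standard generators $s_i$, the kernel of the map from the braid group to the mapping class group of the sphere with $2m$ marked points is normally generated by the full twist and by $s_1\cdots s_{2m-1}^2\cdots s_1$ (see \cite{primer}). On the full twist we have $(e',e)=(-2m,\,2m(2m-1))$. In any conjugate of the second braid, one strand links each of the others once and all other linking numbers vanish, so that $(e',e)=(-2,\,2(2m-1))$. It follows that
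\begin{equation}\label{E:colored}
(2m-1)e'+e=0\quad\text{on the kernel.}
\end{equation}

We first use this with $m=2$. Capping off $D_a$ with an unmarked disk gives a sphere with four marked points whose branched double cover is $\Sigma_\g$. A lift of $\beta^2$ to this torus is induced by $\mu^2$ and is thus isotopic to the identity. The map from the mapping class group of this sphere to $PSL(2,\Z)$ has kernel $(\Z/2)^2$ by \cite[Proposition~2.7]{primer}. So \eqref{E:colored} applies to $\beta^4$ and gives $e'(\beta)=-\frac13e(\beta)$.

Next we take $m=3$ and a disk that contains $P$, $D_a$ and the arcs of all $\lambda_i$. The braids $h_n^{\eps_n}\cdots h_1^{\eps_1}$ and $\beta$ in this disk both represent $\bar\mu$, so
\[
6(n_+-n_-)=5e'(\beta)+e(\beta)=-\tfrac23e(\beta).
\]
Hence $e(\beta)=-9(n_+-n_-)$, and Lemma~\ref{T:formula} gives $\sigma(X)=0$.
\end{proof}

\subsection{Odd spin structures}\label{S:odd}
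Now let $Q=\{p\}$. Then $a$ is a ray and the arcs of the $\lambda_i$ avoid $p$, so we can regard the $h_i$ as elements of $B(D_p)$. Choose $x_0\in\RR$ above $a$ and put
\[
x_i=h_i^{\eps_i}(x_{i-1}),\qquad \rho=x_n-x_0.
\]
Since $\bar\mu$ preserves $a$, the \emph{rotation number} $\rho$ is an integer. The estimate below is a variant of the Milnor--Wood inequality \cite{Wood}. The action on the circle at infinity was used in a similar way by Smith \cite{Smith} to study sections of Lefschetz fibrations.

\begin{proposition}\label{T:odd}
If $|Q|=1$, then
\[
\sigma(X)=-\tfrac23(n_+-n_--2\rho).
\]
If moreover some $\lambda_i$ cannot be isotoped off $\g$, then $1-n_-\leq\rho\leq n_+-1$ and $3|\sigma(X)|\leq2\chi(X)$.
\end{proposition}
\begin{proof}
The braid $\beta=\Delta^{-2\rho}h_n^{\eps_n}\cdots h_1^{\eps_1}$ represents $\bar\mu$ and fixes $x_0$. So it fixes $a\cap D_p$ up to isotopy relative to the endpoints, and it can be isotoped to have support in $D_a$. Its exponent sum is $n_+-n_--20\rho$, and the formula follows from Lemma~\ref{T:formula}.

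By Lemma~\ref{T:step}, the step $x_i-x_{i-1}$ lies in $[0,1)$ if $\eps_i=1$ and in $(-1,0]$ if $\eps_i=-1$. Hence $-n_-\leq\rho\leq n_+$, and equality on either side forces all steps to be zero. In that case every $\tau_{\lambda_i}$ fixes $\g$, which means that every $\lambda_i$ can be isotoped off $\g$. Otherwise both inequalities are strict. Then $|n_+-n_--2\rho|\leq n-2$, and we conclude with \eqref{E:euler}.
\end{proof}

The remaining configuration is detected by homology.

\begin{lemma}\label{T:b1}
If all $\lambda_i$ are disjoint from $\g$, then $b_1(X)>0$.
\end{lemma}
\begin{proof}
In this case $L$ contains a solid torus $\g\times D^2$, and $\mu$ preserves the orientation of $\g$. The core of the round handle is a second solid torus. Their boundaries $T,T'\subset\del L$ are both fibered by curves in the fibers, and both meet the reference fiber in $\g$. By the Wang sequence, $[T]-[T']=k[\Sigma]$ in $H_2(\del L)$ for suitable orientations. The Euler class of the vertical tangent bundle vanishes on $T$ and $T'$ and is $-2$ on $\Sigma$, so $k=0$. The two solid tori and a chain in $\del L$ therefore form a 3-cycle. A curve dual to $\g$ in an interior fiber of $L$ meets this cycle exactly once.
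\end{proof}

\begin{corollary}\label{T:SBLF}
Let $X$ be spin with $b_1(X)=0$. If $X$ admits a possibly achiral simplified broken Lefschetz fibration of genus two, with or without folds, then $3|\sigma(X)|\leq2\chi(X)$.
\end{corollary}
\begin{proof}
Since $\chi(X)\geq2$, we may assume that $\sigma(X)\neq0$. If there are folds, the claim follows from Propositions~\ref{T:even} and~\ref{T:odd} and Lemma~\ref{T:b1}. If there are none, the vanishing cycles are still non-separating, so $5\sigma(X)=-3(n_+-n_-)$ and $\chi(X)=n-4$. Together with Rokhlin's theorem this shows that $48$ divides $\sigma(X)$. Hence $n\geq80$ and $3|\sigma(X)|\leq\frac95n\leq2n-8$.
\end{proof}

\section{Manifolds with genus 2 simple wrinkled fibrations}\label{S:genus2}

\subsection{The homeomorphism types}
The examples we need are known. Simple wrinkled fibrations of genus two on $S^4$ and on $\pm E(n)$ are provided by \cite[Section~3]{Behrens}. For $E(n)$ one wrinkles the critical points of an elliptic Lefschetz fibration and merges the resulting circles. Moreover, by the substitutions of \cite[Section~5]{Behrens}, if $X$ has a simple wrinkled fibration of genus $g$, then so do $X\#\CP$, $X\#\CPbar$ and $X\#(S^2\times S^2)$.

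\begin{proof}[Proof of Theorem~\ref{T:main}]
These examples show that (d) implies (a). Unsinking the cusps shows that (a) implies (b), and (b) implies (c) by Corollary~\ref{T:SBLF}.

To pass from (c) to (d) we use the theorems of Donaldson, Freedman and Rokhlin and the classification of indefinite forms \cite[Section~1.2]{GS}. If $X$ is not spin, then it is homeomorphic to some $m\CP\#n\CPbar$. If $X$ is spin, then its homeomorphism type is determined by $\chi$ and $\sigma$, where $\chi$ is even and $\sigma=\mp16r$ with $r\geq0$. For $r=0$ we get $k(S^2\times S^2)$. For $r\geq1$, condition (c) says that $\chi=24r+2k$ with $k\geq0$, and we get $\pm E(2r)\#k(S^2\times S^2)$.
\end{proof}

\subsection{The case of equality}
An extremal rotation number will force the surface diagram into the following shape.

\begin{definition}
A surface diagram $(\Sigma;\g_1,\dots,\g_c)$ of genus two is \emph{monotone} if, for some $p\in P$, its curves lie over distinct geodesic rays $a_1,\dots,a_c$ that cross $\del D_p$ in this cyclic order, for one of the two orientations of $\del D_p$.
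\end{definition}

Consecutive rays of a monotone diagram are disjoint in $D_p$, but the others may intersect many times. Nevertheless one ray can always be removed. This is a version of an observation of Sinden \cite{Sinden} on intersection patterns of arcs in a disk.

\begin{lemma}\label{T:ear}
Let $a_1,\dots,a_c$, $c\geq3$, be embedded compact paths in a disk, each meeting the boundary exactly in its initial point. Suppose that the initial points are distinct and in cyclic order, and that $a_i\cap a_{i+1}=\emptyset$ for all $i\in\Z/c$. Then $a_{j-1}\cap a_{j+1}=\emptyset$ for some $j$.
\end{lemma}
\begin{proof}
If $a_1$ meets no other path, take $j=2$. Otherwise let $z$ be the first point of $a_1$ that lies on another path, say $a_j$. Then $3\leq j\leq c-1$. The initial segments of $a_1$ and $a_j$ up to $z$ form a properly embedded path $\ell$, which separates the initial points of $a_{j-1}$ and $a_{j+1}$. These two paths avoid $a_j$ by assumption, and they avoid $a_1$ before $z$ by the choice of $z$. So they stay on opposite sides of $\ell$.
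\end{proof}

\begin{proposition}\label{T:monotone}
Let $\SD$ be a surface diagram of genus two and length $c$, and suppose that $c=2$ or that $\SD$ is monotone. Then $Z_\SD$ has a possibly achiral genus one Lefschetz fibration over the disk with $c-2$ critical points and non-separating vanishing cycles. Its restriction to $\del Z_\SD$ has a fiber in common with the given fibration of $\del Z_\SD$.
\end{proposition}
\begin{proof}
For a curve $\g\subset\Sigma$ let $C_\g$ be the elementary cobordism between $\Sigma$ and $\Sigma_\g$. It is obtained from $\Sigma_\g\times I$ by attaching a 1-handle $D^2\times[0,1]$ with belt circle $\g$. If $c=2$, then $Z_\SD=(C_{\g_1}\cup_\Sigma C_{\g_2})\times I$. The two handles of the first factor cancel, so $Z_\SD=T^2\times D^2$ with $\Sigma_{\g_1}$ as a fiber.

Let $c\geq3$. Choose $j$ as in Lemma~\ref{T:ear} and write $(\g,\delta,\g')=(\g_{j-1},\g_j,\g_{j+1})$. The curves $\g$ and $\g'$ are dual, so deleting $\delta$ leaves a monotone surface diagram $\SD'$. We obtain $Z_\SD$ from $Z_{\SD'}$ by attaching a 2-handle along $\delta$. The fibers $\Sigma_\g$ and $\Sigma_{\g'}$ of $\del Z_{\SD'}$ cobound a copy of $C_\g\cup_\Sigma C_{\g'}$. The attaching circle $\delta$ lies in its middle surface $\Sigma$ and has the surface framing.

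The rays $a_{j-1},a_j,a_{j+1}$ meet only in $p$. Apply the half twist along $a_{j-1}$, or its inverse, to $a_j$. This gives two arcs which run along $a_{j-1}\cup a_j$ and pass $p$ on opposite sides. One of them is disjoint from $a_{j+1}$. Hence, for a suitable sign, the curve $\delta'=\tau_\g^{\pm1}(\delta)$ is disjoint from $\g'$. It is non-separating in $\Sigma_{\g'}$, because it lies over an arc between two of the four remaining branch points.

Now $\delta$ runs once over the 1-handle of $C_\g$, along a straight segment in $\del D^2\times[0,1]$. In $\delta'$ this segment is replaced by a helix with one turn. The segment and the helix are isotopic in $D^2\times[0,1]$ relative to their endpoints, through graphs of paths in $D^2$. The normal vector of the surface is constant along the segment and turns once along the helix. Thus $\delta$ is isotopic to $\delta'$ in $C_\g$, and its framing becomes $\pm1$ relative to the surface. Since $\delta'$ avoids $\g'$, we can move it on through $C_{\g'}$ into $\Sigma_{\g'}$. The whole isotopy takes place away from $\Sigma_\g$.

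By induction $Z_{\SD'}$ has a Lefschetz fibration as in the statement. By the uniqueness of tubular neighborhoods, we can isotope it so that both $\Sigma_\g$ and $\Sigma_{\g'}$ are fibers. The new handle is attached along a non-separating curve in $\Sigma_{\g'}$ with framing $\pm1$ relative to the fiber. So the Lefschetz fibration extends over it with one more critical point \cite[Section~8.2]{GS}, and $\Sigma_\g$ is a common fiber of the two fibrations of $\del Z_\SD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigidity}]
Let $\SD=(\Sigma;\g_1,\dots,\g_c)$ be the surface diagram. We unsink the cusps and apply Section~\ref{S:signature} with the data \eqref{E:unsink}. We have $\chi(X)=c-2\geq0$, and $\lambda_1$ is dual to $\g=\g_1$. So the inequality follows from Propositions~\ref{T:even} and~\ref{T:odd}. Torus bundles and the manifolds $\pm E(n)$ clearly give equality.

Conversely, suppose that equality holds. If $c=2$, then $X$ is a torus bundle by Proposition~\ref{T:monotone}. If $c>2$, then $\sigma(X)\neq0$. Hence the spin structure on $\Sigma$ is odd, and $|c-2\rho|=c-2$ gives $\rho=1$ or $\rho=c-1$. By \eqref{E:unsink} every $\g_i$ lies over a ray, and $x_{i-1}$ lies above that ray. Since $\g_i\neq\g_{i+1}$, we have $0<x_i-x_{i-1}<1$. If $\rho=1$, then
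\[
x_0<x_1<\dots<x_c=x_0+1.
\]
If $\rho=c-1$, then the numbers $x_i-i$ decrease strictly from $x_0$ to $x_0-1$. In both cases $\SD$ is monotone.

Proposition~\ref{T:monotone} now gives a genus one Lefschetz fibration on $Z_\SD$. Its monodromy is trivial because $\del Z_\SD=T^3$. So it closes off to a possibly achiral Lefschetz fibration $Y\to S^2$ with $c-2$ critical points and
\[
|\sigma(Y)|=|\sigma(X)|=\tfrac23(c-2).
\]
By \eqref{E:Matsumoto} all critical points have the same sign, and the theorem of Kas and Moishezon \cite[Theorem~8.1.12]{GS} shows that $Y\cong\pm E(n)$ with $12n=c-2$. Finally, $X$ is obtained from $Y$ by regluing $T^2\times D^2$ in such a way that a fiber is glued to a fiber. This is a logarithmic transformation of multiplicity one, which does not change the diffeomorphism type of $E(n)$ by \cite[Theorem~8.3.5]{GS}.
\end{proof}

\begin{remark}
Theorem~\ref{T:rigidity} fails for simplified broken Lefschetz fibrations. Take dual curves $b_1,b_2\subset\Sigma\setminus\nu\g$ and the word $V=(\tau_{b_1}\tau_{b_2})^{12}$. The round handle from the proof of Lemma~\ref{T:formula} then yields such a fibration of genus two on $K3\#(S^1\times S^3)$, which has $\chi=22$ and $\sigma=-16$. So the hypothesis $b_1=0$ in Corollary~\ref{T:SBLF} cannot be dropped.
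\end{remark}

\section{Sums of \texorpdfstring{$K3$}{K3} surfaces}\label{S:higher}

To prove Theorem~\ref{T:higher} we insert the $K3$ summands over disjoint disks in the base and then simplify over all disks at once. The local model is adapted from the passage from fibrations to trisections in \cite{BS2}, in which the base sphere is flattened onto a disk. Compare also the genus three multisections of elliptic surfaces in \cite{IN}. What matters for us is that the two outer circles can be given cusps.

\begin{lemma}\label{T:block}
For every $h\geq0$ there is a broken fibration $K3\#(\Sigma_h\times D^2)\to D^2$ which is the product projection on the boundary and has the following properties.
\begin{enumerate}
\item There are three nested circles $C_1,C_2,C_3$, numbered from the outside in.
\item The regular fibers over the four regions are $\Sigma_h$, $\Sigma_{h+1}$, $\Sigma_{h+2}$ and $T^2\sqcup\Sigma_{h+1}$, in this order.
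\item $C_1$ and $C_2$ have two cusps each, and $C_3$ has none.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\subset T^2$ be the complement of an open disk. Choose disjoint properly embedded paths $u_1,u_2$ that cut $T$ into a disk, and dual curves $b_1,b_2\subset T$ such that $b_i$ crosses $u_i$ once and avoids the other path. Let $N\to D^2$ be the genus one Lefschetz fibration with monodromy $(\tau_{b_1}\tau_{b_2})^{12}$. Then
\[
K3=N\cup\big(T^2\times[0,1]\times S^1\big)\cup\big(T^2\times D^2\big).
\]

We build $T^2\times[0,1]$ from a collar of its boundary. First attach a vertical 1-handle over $T^2\setminus T$, so that what remains is a handlebody $T\times I$. Then attach 2-handles with cores $u_2\times I$ and $u_1\times I$, in this order, and finally a 3-handle $B^3$. Let $M$ be the complement of the 3-handle, and let $f\colon M\to[1,2]$ be a Morse function that induces this decomposition. Its regular levels are $T^2\sqcup T^2$, $\Sigma_2$, $T^2$ and $S^2$. The map $f\times\mathrm{id}_{S^1}$ and the fibrations of $N$ and $T^2\times D^2$ over the unit disk combine to a broken fibration of $K3\setminus(B^3\times S^1)$ over the disk of radius two. It has three circles of folds, and for $i=1,2$ the vanishing cycle of $C_i$ is $\alpha_i=\del(u_i\times I)$.

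Choose a gradient line of $f$ from a point $(y,1)\in T^2\times\{1\}$ to $\del B^3$ that avoids the handles. Its product with $S^1$, together with $\{y\}\times D^2$, is a section. The product neighborhood $D^2\times D^2$ of this section is a 2-handle attached to $B^3\times S^1$ along a circle $\{\mathrm{pt}\}\times S^1$, so their union is a 4-ball. The boundary of this ball is $\del(D'\times D^2)$, where $D'$ is the complement of a disk in $\del B^3$. The complement of the ball is thus $K3\#(D'\times D^2)$. Replacing the neighborhood of the section by $(\Sigma_h\setminus\mathrm{int}\,D^2)\times D^2$ now gives a broken fibration on $K3\#(\Sigma_h\times D^2)$ that satisfies (1) and (2).

The critical values of $N$ can be joined to the unit circle by disjoint arcs along which the vanishing cycles are alternately $b_1$ and $b_2$. Choose two arcs of each kind, extend them radially, and push the four critical values along them across $C_3$. Since $b_2$ is dual to $\alpha_2$, two of them can be sunk into $C_2$. Since $b_1$ is disjoint from $\alpha_2$ and dual to $\alpha_1$, the other two can be pulled across $C_2$ and sunk into $C_1$. These modifications take place over disjoint neighborhoods of the four arcs, and they establish (3).
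\end{proof}

The simplification combines merges and flip-and-slips in the manner of \cite{Williams}.

\begin{lemma}\label{T:raise}
Let $R\neq S^2$ be a region of a broken fibration over $S^2$ with connected fibers of genus $h$. Suppose that $R$ lies on the lower side of each of its boundary circles, and that each of these has at least two cusps. Then there is a homotopy which fuses the regions adjacent to $R$ into one region $R'$ and replaces $\del R$ by a single circle with four cusps. This circle has $R'$ on its lower side, and on its higher side it bounds a disk of regular values with fibers of genus $h+2$. All other circles are unchanged.
\end{lemma}
\begin{proof}
Push all Lefschetz values out of $R$. Join the boundary circles one after another by (M4). At every stage each circle still has at least two cusps, and in the end what is left of $R$ is a disk. Unsink the remaining cusps on its boundary and apply (M5).
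\end{proof}

\begin{proposition}\label{T:sums}
Let $Y\to S^2$ be a Lefschetz fibration of genus $h$, possibly without critical points. Then $Y\#rK3$ admits a simple wrinkled fibration of genus $h+3$ for every $r\geq1$.
\end{proposition}
\begin{proof}
Replace neighborhoods of $r$ regular fibers of $Y$ by the model of Lemma~\ref{T:block}. This gives a broken fibration on $Y\#rK3$. Apply Lemma~\ref{T:raise} to the region of genus $h$, which is bounded by the copies of $C_1$. The fused region of genus $h+1$ is bounded by the copies of $C_2$ and the new circle, so Lemma~\ref{T:raise} applies again. We obtain a region $R$ of genus $h+2$, bounded by the copies of $C_3$ and by one circle that encloses a disk of genus $h+3$.

Push the remaining Lefschetz values across the copies of $C_3$ into $R$, and apply (M5) to each copy. All Lefschetz values now lie in $R$, and we wrinkle them. At this point all fibers are connected. Every circle has at least three cusps pointing into $R$ and bounds a disk of regular values with fibers of genus $h+3$. Joining the circles by (M4) produces a simple wrinkled fibration.
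\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
Proposition~\ref{T:sums} with $Y=S^2\times S^2$ and $h=0$ gives genus three on $rK3\#(S^2\times S^2)$. Further summands $S^2\times S^2$ are added by substitutions, as recalled in Section~\ref{S:genus2}. Taking $Y=K3$ and $h=1$ gives genus four on sums of $K3$ surfaces.

For $K3\#K3$ we take the connected sum of two elliptic Lefschetz fibrations as in \cite{Baykur2}. It has one circle of folds, with fibers $\Sigma_2$ on the higher side and $T^2\sqcup T^2$ on the lower side. We treat this circle like the copies of $C_3$ in the preceding proof and arrive at genus three.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{T:table}]
By \cite[Section~1.2]{GS}, the table contains every homeomorphism type allowed by the assumption. The first line is the theorem of Behrens, which also shows that the other lines need genus at least two. The manifold $rK3\#k(S^2\times S^2)$ has $\chi=22r+2k+2$ and $|\sigma|=16r$, so it satisfies Theorem~\ref{T:main}(c) exactly when $k\geq r-1$. The remaining lines now follow from Theorems~\ref{T:main} and~\ref{T:higher}.
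\end{proof}

\section{Concluding remarks}\label{S:conclusion}

\subsection{Smooth classification}
In genus one the total spaces are known up to diffeomorphism. In genus two we have achieved this only in the equality case of Theorem~\ref{T:rigidity}. Outside that case we have not classified the total spaces with nontrivial fundamental group either. The list in Theorem~\ref{T:main}(d) is not complete in the smooth category, since $K3\#\CPbar$ has a simple wrinkled fibration of genus two and is not diffeomorphic to $3\CP\#20\CPbar$ (see \cite{GS}). The natural enlargement is the following.

\begin{problem}
Is every simply connected total space of a simple wrinkled fibration of genus two diffeomorphic to a connected sum of $S^4$ or $\pm E(n)$ with copies of $\CP$, $\CPbar$ and $S^2\times S^2$?
\end{problem}

Lemma~\ref{T:ear} is not available once the rays wind around $p$ more than once in either direction, so a new idea is needed even for spin manifolds.

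\subsection{Genus three}
Our construction in genus three starts from a sphere bundle, which accounts for the summand $S^2\times S^2$ in Theorem~\ref{T:higher}. We do not know whether this summand can be avoided.

\begin{problem}
For $r\geq3$, does some manifold homeomorphic to $rK3$ admit a simple wrinkled fibration of genus three?
\end{problem}

By Theorem~\ref{T:higher}, the ratio $b_2/|\sigma|$ comes arbitrarily close to $11/8$ among simply connected spin total spaces of genus three. The analogue of Theorem~\ref{T:main} in that genus would therefore have to decide the $11/8$-conjecture for these manifolds.

\begin{thebibliography}{99}

\bibitem{ADK} D.~Auroux, S.~K.~Donaldson and L.~Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. \textbf{9} (2005), 1043--1114.

\bibitem{Baykur1} R.~\.I.~Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), arXiv:0801.3139.

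\bibitem{Baykur2} R.~\.I.~Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic 4-manifolds}, Pacific J. Math. \textbf{240} (2009), 201--230.

\bibitem{Baykur3} R.~\.I.~Baykur, \emph{Broken Lefschetz fibrations and smooth structures on 4-manifolds}, Proceedings of the Freedman Fest, Geom. Topol. Monogr. \textbf{18} (2012), 9--34.

\bibitem{BK} R.~\.I.~Baykur and S.~Kamada, \emph{Classification of broken Lefschetz fibrations with small fiber genera}, J. Math. Soc. Japan \textbf{67} (2015), 877--901.

\bibitem{BS1} R.~\.I.~Baykur and O.~Saeki, \emph{Simplified broken Lefschetz fibrations and trisections of 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), arXiv:1710.06529.

\bibitem{BS2} R.~\.I.~Baykur and O.~Saeki, \emph{Simplifying indefinite fibrations on 4-manifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023), arXiv:1705.11169.

\bibitem{Behrens} S.~Behrens, \emph{On 4-manifolds, folds and cusps}, Pacific J. Math. \textbf{264} (2013), arXiv:1205.5192. Numbering refers to the preprint.

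\bibitem{BH} J.~S.~Birman and H.~M.~Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. \textbf{97} (1973), 424--439.

\bibitem{Endo} H.~Endo, \emph{Meyer's signature cocycle and hyperelliptic fibrations}, Math. Ann. \textbf{316} (2000), 237--257.

\bibitem{primer} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{Hayano1} K.~Hayano, \emph{On genus-1 simplified broken Lefschetz fibrations}, Algebr. Geom. Topol. \textbf{11} (2011), 1267--1322.

\bibitem{Hayano3} K.~Hayano, \emph{A note on sections of broken Lefschetz fibrations}, Bull. Lond. Math. Soc. \textbf{44} (2012), arXiv:1104.1037.

\bibitem{Hayano2} K.~Hayano, \emph{Complete classification of genus-1 simplified broken Lefschetz fibrations}, Ph.D. thesis, Osaka University, 2013.

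\bibitem{HS} K.~Hayano and M.~Sato, \emph{A signature formula for hyperelliptic broken Lefschetz fibrations}, arXiv:1110.5286.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{The signature of ramified coverings}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 253--265.

\bibitem{HKM} K.~Honda, W.~H.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

\bibitem{IN} G.~Islambouli and P.~Naylor, \emph{Multisections of 4-manifolds}, arXiv:2010.03057.

\bibitem{Lekili} Y.~Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. \textbf{13} (2009), 277--318.

\bibitem{Matsumoto} Y.~Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, Topology and Teichm\"uller spaces (Katinkulta, 1995), World Scientific, 1996, 123--148.

\bibitem{Mumford} D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math. \textbf{43}, Birkh\"auser, 1984.

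\bibitem{SW} H.~Short and B.~Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000), 279--312.

\bibitem{Sinden} F.~W.~Sinden, \emph{Topology of thin film RC circuits}, Bell System Tech. J. \textbf{45} (1966), 1639--1662.

\bibitem{Smith} I.~Smith, \emph{Geometric monodromy and the hyperbolic disc}, Q. J. Math. \textbf{52} (2001), 217--228.

\bibitem{Stipsicz} A.~I.~Stipsicz, \emph{Spin structures on Lefschetz fibrations}, Bull. London Math. Soc. \textbf{33} (2001), 466--472.

\bibitem{Williams} J.~D.~Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. \textbf{14} (2010), arXiv:0905.0502.

\bibitem{Wood} J.~W.~Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
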